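\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\gQ}{\geq_{\bQ}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\title[Pluricanonical maps of 3-folds with $P_k\geq 2$]{On the pluricanonical maps of projective 3-folds of general type with $P_k\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $V$ be a smooth projective $3$-fold of general type. If $P_3(V)\geq 2$, we show that $\varphi_m$ is birational for every $m\geq 12$, unless the canonical model of $V$ is a hypersurface of degree $28$ in $\bP(1,3,4,5,14)$. If $P_k(V)\geq 2$ for some $k\geq 5$, we show that $\varphi_m$ is birational for every $m\geq 3k+3$.
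\end{abstract}
\maketitle

\section{\bf Introduction}

By Hacon--McKernan \cite{HM}, Takayama \cite{Tak} and Tsuji \cite{Tsu}, the $m$-canonical map $\varphi_m$ of a variety of general type is birational once $m$ exceeds a constant depending only on the dimension. For $3$-folds, explicit bounds usually start from a pluricanonical pencil. If $P_k\geq 2$, then $\varphi_{11k+5}$ is birational by Koll\'ar \cite{Kol}, and $\varphi_m$ is birational for $m\geq 5k+6$ by Chen \cite{Chen04}. Chen--Chen \cite{EXP2,EXP3} refined these estimates.

The sharp bounds for $k=1,2,3$ are $8$, $11$ and $14$, due respectively to Chen \cite{Chen03}, Chen--Chen \cite{EXP3} and Hu--Yan \cite{HY}. Hu--Yan also showed that if $P_3\geq2$ and $\varphi_{13}$ is not birational, then $|3K|$ is a pencil of $(1,2)$-surfaces. More recently, Yu \cite{Yu} obtained the bound $14$ whenever $p_g>0$, and Bie--Du--Yu \cite{BDY1,BDY2} found the least volume both in general and for $p_g>0$.

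We lower the bound of Hu--Yan to $12$ and determine all the exceptions.

\begin{thm}\label{main}
Let $V$ be a smooth projective $3$-fold of general type with $P_3(V)\geq 2$. Exactly one of the following holds:
\begin{enumerate}
\item $\varphi_m$ is birational for all $m\geq 12$;
\item the canonical ring of $V$ is $\bC[x_1,x_3,x_4,x_5,x_{14}]/(x_{14}^2-f_{28}(x_1,x_3,x_4,x_5))$, where subscripts denote degrees. In this case $\varphi_{12}$ and $\varphi_{13}$ have degree $2$.
\end{enumerate}
\end{thm}

The method applies to every higher plurigenus.

\begin{thm}\label{main2}
Let $V$ be a smooth projective $3$-fold of general type with $P_k(V)\geq 2$.
\begin{enumerate}
\item If $k\geq 5$, then $\varphi_m$ is birational for all $m\geq 3k+3$.
\item If $k=4$, the same holds, except possibly when $m=16$, $p_g(V)=0$ and $\mathrm{vol}(V)=\frac1{60}$.
\end{enumerate}
\end{thm}

\begin{exmp}
The following general hypersurfaces are taken from \cite{IF}.
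\begin{itemize}
\item $X_{28}\subset\bP(1,3,4,5,14)$ realizes Theorem \ref{main}(2).
\item $X_{22}\subset\bP(1,2,3,4,11)$ has $P_3=3$, and $\varphi_{10}$ is not birational.
\item $X_{30}\subset\bP(2,3,4,5,15)$ has $P_4=P_5=2$, and $\varphi_{16}$ is not birational.
\item $X_{40}\subset\bP(3,4,5,7,20)$ has $P_7=2$, and $\varphi_{22}$ is not birational.
\end{itemize}
So the exception for $k=4$ occurs, and for $k=3,5,7$ our bounds are at most $1$ above the optimal ones. We do not settle the remaining value $m=3k+2$.
\end{exmp}

As in \cite{EXP3,HY}, we restrict to a general member $F$ of the pencil. The main new input is Lemma \ref{key}, which compares the boundary given by adjunction on $F$ with the discrepancies over the minimal model. It leaves only $(1,2)$-surfaces and $m\in\{3k+3,3k+4\}$. We treat these by a convexity argument modelled on Okounkov bodies \cite{LM}. For $k=3$ we must also exclude holomorphic $2$-forms. We do so by applying Yu's polar class \cite{Yu} at the pseudo-effective threshold of the fixed divisor of the hyperelliptic involution.

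We work over $\bC$ and use the following symbols:
\begin{itemize}
\item[$\diamond$] for $\bQ$-divisors, $D\sim D'$ means that $D-D'$ is principal;
\item[$\diamond$] $D\gQ D'$ means that $D-D'$ is $\bQ$-linearly equivalent to an effective divisor;
\item[$\diamond$] $|D|\succcurlyeq|D'|$ means that $|D|$ contains $|D'|$ plus a fixed effective divisor;
\item[$\diamond$] $\{a\}$ is the fractional part of $a$, and $a_+=\max\{a,0\}$.
\end{itemize}

\section{\bf Preliminaries}

\subsection{Known results}
A \emph{minimal} $3$-fold is projective, $\bQ$-factorial and terminal, with nef canonical divisor. An \emph{$(a,b)$-surface} is a smooth projective surface of general type with volume $a$ and $p_g=b$. We use the usual birationality principle \cite[\S2.7]{EXP2}: a linear system is birational if it distinguishes general members of a pencil and is birational on a very general member.

\begin{thm}\label{known}
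Let $X$ be a minimal $3$-fold of general type.
\begin{enumerate}
\item If $q(X)>0$, then $\varphi_m$ is birational for $m\geq7$ \cite{CH}.
\item If $P_2(X)\geq2$, then $\varphi_m$ is birational for $m\geq11$ \cite[Theorem 1.8]{EXP3}.
\item If $p_g(X)>0$, then $\varphi_m$ is birational for $m\geq14$ \cite[Theorem 1.1]{Yu}.
\item $K_X^3\geq\frac1{420}$ \cite[Theorem 1.1]{BDY1}.
\end{enumerate}
\end{thm}

Parts (3) and (4) are not needed for Theorem \ref{main}. Part (4) is used only for $m=3k+4$ with $k\geq9$.

\begin{lem}\label{surf}
Let $F$ be a smooth surface of general type which is not a $(1,2)$-surface. Let $H$ be the pull-back of the canonical divisor of its minimal model.
\begin{enumerate}
\item If $Q$ is a nef $\bQ$-divisor with $Q^2>8$ and $Q\gQ 2H$, then $|K_F+\up Q|$ is birational \cite[Lemmas 2.3 and 2.5]{EXP3}.
\item If $H^2=1$, then $|3H|$ is birational \cite{Bom,Miy}.
\end{enumerate}
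\end{lem}

\begin{lem}[{\cite[Proposition 3.5 and its proof]{Yu}}]\label{polar}
Let $X$ be a minimal $3$-fold of general type and $\eta\neq0$ a holomorphic $2$-form on a resolution. Let $0\neq g\in H^0(NK_X)$ with $N\geq1$. Let $T$ be the reduced sum of those components of $\dv(g)$ on which $\eta$ does not restrict to zero. Then $h^0(2K_X+2T)>P_2(X)$.
\end{lem}

The extra section is $g'/g^2$. Here $g'\in H^0((2N+2)K_X)$ is locally congruent to $(\partial g)^2-\frac{2N}{2N+1}g\,\partial^2g$ modulo $g^2$, and $\partial$ is the local vector field corresponding to $\eta$.

\subsection{Plurigenera of threefolds of general type}
Let $X$ be a minimal $3$-fold of general type, and put $\chi=\chi(\mathcal O_X)$. Sums below run over the points $\frac1r(1,-1,b)$ of its basket, written $(b,r)$ with $b\leq r/2$. Reid's formula \cite{Reid} gives the following relations (see \cite[\S3]{EXP1}):
\begin{gather}
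\textstyle\sum b=10\chi+5P_2-P_3,\qquad K_X^3=\sum\frac{b^2}r-4\chi-3P_2+P_3,\label{R1}\\
\textstyle\sum(3b-r)_+=5\chi+6P_2-4P_3+P_4,\label{R2}\\
\textstyle\sum\min\{b,(r-3b)_+\}=\chi-3P_2+P_3+2P_4-P_5,\label{R3}\\
\textstyle K_X^3=\frac1{60}(\chi-5P_2-3P_3+P_5+2P_6)-\sum d(b,r),\label{R4}\\
P_4+P_5+P_6\geq3P_2+P_3+P_7.\label{R5}
\end{gather}
Here $d(b,r)=r\psi(b/r)-b^2/r\geq0$. The function $\psi$ interpolates linearly between the values $\psi(\frac15)=\frac{13}{300}$ and $\psi(x)=x^2$ at $x=0,\frac14,\frac13,\frac25,\frac12$.

\subsection{Terminal singularities}\label{term}
Let $p\in X$ have index $r$. On the index one cover, every Weil divisor of $X$ is cut out by a semi-invariant function \cite[Lemma 5.1]{Kaw}. If $r\geq3$, then by \cite{Mori,Reid} the germ is analytically one of the following:
\begin{itemize}
\item $cA/r$: $\{x_1x_2+g(x_3^r,x_4)=0\}/\frac1r(c,-c,1,0)$ with $\gcd(c,r)=1$, which includes the cyclic quotients;
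\item $cD/3$: an invariant hypersurface modulo $\frac13(0,2,1,1)$;
\item $cAx/4$: $\{x_1^2+x_2^2+g(x_3,x_4)=0\}/\frac14(1,3,1,2)$ with $g\in(x_3,x_4)^2$.
\end{itemize}
In each case a local generator of the canonical sheaf of the cover has weight $1$.

Let $\mathcal E$ be a divisor over $X$ with centre $p$ and discrepancy $a$. For a semi-invariant $h$, put $v(h)=\frac1r\operatorname{ord}_{\mathcal E}(h^r)$. If $h$ has weight $i$, then $\{h=0\}\sim-iK_X$, so $v(h)\equiv ia\pmod 1$. In particular, if $v(h)<1$, then $h$ contains a monomial of value exactly $v(h)$.

\begin{lem}\label{local}
Suppose that all members of a pencil of Weil divisors near $p$ have the same multiplicity $\mu<1$ along $\mathcal E$. Then $\mu\geq\{a\}$.
\end{lem}
\begin{proof}
Some member passes through $p$, so $\mu>0$. The equations of the pencil remain independent modulo functions of value $>\mu$. Hence there are two distinct monomials of the same weight and of value $\mu$.

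Assume that $\mu<\{a\}$. Then $\{a\}$ is not the reciprocal of an integer, so $r\geq3$. Every coordinate of weight $1$ has value at least $\{a\}$, and so occurs in neither monomial.

For $cA/r$, we may assume $v(x_1)\leq v(x_2)$. The invariants $x_4$, $x_1x_2$ and $x_1^r$ have value at least $1$, and so does $x_2^2$. The two monomials must therefore be $x_2$ and $x_1^{r-1}$. This gives $\mu\geq\frac{r-1}r\geq\{a\}$.

For $cD/3$, we have $\mu=\frac13$, and only $x_2$ can have this value.

For $cAx/4$, we have $\{a\}=\frac34$. The equation gives $v(x_2^2)\geq\frac32$, so only $x_4$ can have value $\mu$. Each case is a contradiction.
\end{proof}

\subsection{Setting}\label{setting}
Let $k\geq3$, and let $X$ be a minimal $3$-fold of general type with $q(X)=0$ and $P_k(X)\geq2$. Resolve a pencil in $|kK_X|$ by $\pi\colon X'\to X$ with $X'$ smooth. Its Stein factorization is a fibration $f\colon X'\to\bP^1$. We pass to higher models whenever convenient, so that the divisors in use have simple normal crossings. We then choose a very general fibre $F$.

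Put $S=\pi_*F$ and $S_t=\pi_*f^*(t)$. There is a section $s\in H^0(kK_X)$ with $\dv(s)=S_\infty+Z$ and $Z\geq0$. Let $\sigma\colon F\to F_0$ be the minimal model. Set $L=\pi^*K_X$, $L_F=L|_F$, $H=\sigma^*K_{F_0}$ and
\[
A=(K_{X'}-L)|_F,\qquad B=\pi^*(S_\infty+Z)|_F,\qquad \Delta=B-A+K_{F/F_0}.
\]
Then $A,B\geq0$, and
\begin{equation}\label{basic}
L_F\sim K_F-A,\quad kL_F\sim B,\quad (k+1)L_F\sim H+\Delta,\quad \dv(s|_F)=B+kA.
\end{equation}
We call a curve $E\subset F$ \emph{contracted} if $\pi(E)$ is a point, and \emph{essential} if $H\cdot E>0$. Its coefficients in $A$ and $\Delta$ are denoted by $a_E$ and $\delta_E$. Since $X$ has isolated singularities, they are integers unless $E$ is contracted.

Let $F_1$ be the minimal resolution of the normalization of $S$. We have morphisms $F\to F_1\to F_0$. If $\Delta_1$ is the image of $B-A$ on $F_1$, then $K_{F_1}+\Delta_1$ is the pull-back of $K_X+S+Z$. Adjunction and the negativity lemma give $\Delta_1\geq0$. As $\Delta$ is the pull-back of $\Delta_1+K_{F_1/F_0}$, we get $\Delta\geq0$.

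\section{\bf Birationality of pluricanonical maps}

We keep the setting of \S\ref{setting}.

\begin{lem}\label{key}
Let $E$ be an essential curve.
\begin{enumerate}
\item We have $\delta_E\geq\{a_E\}$.
\item If $0<\delta_E<1$, then $E$ is contracted, it is smooth and rational on $F_1$, and $\delta_E\geq\frac{H\cdot E}{H\cdot E+2}$.
\item If $\delta_E<1$ and $0<a_E<1$, then $E$ has coefficient at least $2a_E$ in $\pi^*S_\infty|_F$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $E$ is contracted and $\delta_E<1$. Work on $F_1$, and put $e=-E^2$. From $(K_{F_1}+\Delta_1)\cdot E=0$ we get $K_{F_1}\cdot E\leq\delta_Ee<e$. So $E\cong\bP^1$ and $e-2=K_{F_1}\cdot E\geq H\cdot E$. This proves (2).

We claim that every nonzero effective cycle $W$ of contracted curves has a component $\Gamma$ with $(W+E)\cdot\Gamma<0$. Suppose not. By negative definiteness, $E$ is not a component of $W$, and $W\cdot E\geq-W^2\geq1$. Moreover $W+E$ has nonnegative degree on every curve other than $E$. Thus $(K_{F_1}+\Delta_1)\cdot(W+E)=0$ gives
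\[
0<e-2+K_{F_1}\cdot W\leq\delta_E(e-W\cdot E)<e-W\cdot E.
\]
Since $K_{F_1}\cdot W\geq0$, this forces $K_{F_1}\cdot W=0$ and $W^2=-1$. That contradicts the parity of $(K_{F_1}+W)\cdot W$, and the claim follows.

For such a $\Gamma$ we have $H^1(\Gamma,K_\Gamma-(W+E)|_\Gamma)=0$. By induction, $H^1(W,(K_{F_1}-E)|_W)=0$ for all $W$. The theorem on formal functions now shows that every section of $K_{F_1}|_E=\mathcal O_{\bP^1}(e-2)$ extends to a section of $K_F$ over an affine neighbourhood of $p=\pi(E)$. Since $R^1\pi_*\omega_{X'}=0$, it extends further to a section of $K_{X'}+F$.

We may assume $a_E\notin\bZ$. Then $E$ is a component of $\mathcal E\cap F$ for an exceptional divisor $\mathcal E$ with centre $p$ and discrepancy $a_E$. As $e\geq3$, we have found a local pencil in $|K_{X'}+F|$ with no member containing $\mathcal E$. Let $c$ be the coefficient of $E$ in $\pi^*S_\infty|_F$. On $X$, every member of this pencil has multiplicity $c-a_E\leq\delta_E<1$ along $\mathcal E$. Lemma \ref{local} gives $c-a_E\geq\{a_E\}$, which proves (1) and (3).
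\end{proof}

The divisor $L_F+\{A\}$ is integral. So \eqref{basic} and Lemma \ref{key}(1) give
\begin{equation}\label{deg}
(k+2)L_F\cdot H\geq H^2+(L_F+\{A\})\cdot H\geq H^2+1.
\end{equation}
For $m\geq k+2$, Kawamata--Viehweg vanishing gives
\begin{equation}\label{res}
|mK_{X'}||_F\succcurlyeq|K_F+\up{(m-k-1)L_F}|.
\end{equation}

\begin{lem}\label{sep}
If $m\geq3k+3$, then $|mK_{X'}|\succcurlyeq|F|$. If also $p_g(F)>0$, then $|mK_{X'}||_F\succcurlyeq|H|$.
\end{lem}
\begin{proof}
For $i>0$, vanishing and Riemann--Roch give
\[
h^0(K_F+H+\up{iL_F})=h^0(K_F+\up{iL_F})+H^2+H\cdot\up{iL_F}>0.
\]
Also $h^0(K_F+H)>0$. By \eqref{basic} and \eqref{res}, this gives both $P_{m-k}>0$ and the second assertion.
\end{proof}

\subsection{The case when $F$ is not a $(1,2)$-surface}

\begin{prop}\label{not12}
In this case $\varphi_m$ is birational for all $m\geq3k+3$.
\end{prop}
\begin{proof}
Put $Q=(m-k-1)L_F$. Then $Q\gQ2H$, and \eqref{deg} gives
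\[
Q^2\geq\frac{(m-k-1)^2(H^2+1)}{(k+1)(k+2)}.
\]
This exceeds $8$ unless $H^2=1$ and $m=3k+3$. In that case $|K_F+\up Q|\succcurlyeq|3H|$. Now apply Lemma \ref{surf}, \eqref{res} and Lemma \ref{sep}.
\end{proof}

\subsection{The case when $F$ is a $(1,2)$-surface}
We recall some facts from \cite{Hor}. The canonical model of $F$ is a double cover of $\bP(1,1,2)$. It is branched at the vertex and along a curve of degree $10$, which has simple singularities and misses the vertex. The pencil $|K_{F_0}|$ has one simple base point $o$. Its general member is a smooth curve of genus $2$ with $o$ as a Weierstrass point.

We may assume that $\sigma$ blows up $o$. Let $C\subset F$ be the strict transform of a very general member, and put $\xi=L\cdot C$. The hyperelliptic involutions of these curves define a birational involution $\iota$ of $X$. By Lemma \ref{sep}, for $m\geq3k+3$ the map $\varphi_m$ is birational as soon as it is birational on $C$.

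\begin{lem}\label{xi}
We have $\xi\geq\frac2{k+2}$. If $\xi<\frac2{k+1}$, then $F_1\to F_0$ is an isomorphism over $o$, and
\[
L_F\cdot H=\xi,\qquad A\cdot H=1-\xi,\qquad \Delta\cdot H=(k+1)\xi-1<1.
\]
\end{lem}
\begin{proof}
If $F_1\to F_0$ blows up $o$, then $\Delta\cdot C\geq1$, so $(k+1)\xi\geq2$. Otherwise $\xi=L_F\cdot H$, because $L_F$ is pulled back from $F_1$. Then \eqref{basic} and \eqref{deg} apply.
\end{proof}

\begin{defn}
A $\bQ$-divisor $D$ on $X'$ \emph{dominates} $(j,l,n)\in\bQ^3_{\geq0}$ if, on suitable higher models, there are nef $\bQ$-divisors $M$ on $X'$ and $M'$ on $F$ with
\[
D\gQ jF+M,\qquad M|_F\gQ lC+M',\qquad M'\cdot C\geq2n.
\]
\end{defn}

This relation is compatible with sums and positive multiples. The divisors $kL$, $(k+1)L$ and $\frac2\xi L$ dominate $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$ respectively.

\begin{lem}\label{dom}
Let $D$ be a $\bQ$-divisor on $X$.
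\begin{enumerate}
\item If $\pi^*D$ dominates $(1,l,n)$, then $\pi^*D+L$ dominates $(0,l+1,n)$.
\item If $D$ is integral and $\pi^*D-\epsilon L$ dominates $(1,1,1)$ for some $\epsilon>0$, then $|K_X+D|$ is birational on $C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $i\geq2$, the map $H^0(i(K_{X'}+F))\to H^0(iK_F)$ is onto \cite[Theorem 2.2]{CCJ}. Taking moving parts for large $i$, we get a nef $M_1$ with $K_{X'}+F\gQ M_1$ and $M_1|_F\gQ H\gQ C$. Thus $\pi^*D+K_{X'}\gQ M+M_1$. By the negativity lemma we may replace $K_{X'}$ by $L$.

(2) Write $\pi^*D\sim_\bQ F+M+\epsilon L+N$ and $M|_F\sim_\bQ C+M'+N'$ with $N,N'\geq0$. Apply Kawamata--Viehweg vanishing to $Q=\pi^*D-N-F$ on $X'$, and then to $Q'=Q|_F-N'-C$ on $F$. We get $|K_{X'}+\up{\pi^*D}||_C\succcurlyeq|K_C+\up{Q'}|_C|$, where $Q'\cdot C\geq2+\epsilon\xi$. The last system is very ample.
\end{proof}

\begin{lem}\label{convex}
Suppose that $\varphi_m$ is not birational for some $m\geq3k+3$. Then there are positive real numbers $\alpha,\beta,\gamma$ with
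\begin{equation}\label{abc}
\alpha\leq k,\qquad\beta\leq\alpha+1,\qquad\gamma\leq2/\xi,\qquad\alpha+\beta+\gamma\geq m-1,
\end{equation}
such that $\alpha j+\beta l+\gamma n\leq c$ whenever $cL$ dominates $(j,l,n)$. In particular $m\leq3k+4$. Moreover,
\begin{equation}\label{vol}
\frac{\xi}{k(k+1)}\leq K_X^3\leq\frac2{\alpha\beta\gamma},
\end{equation}
and for every positive integer $c$ with $c\xi<5$,
\begin{equation}\label{count}
P_c\leq\#\{(j,l,n)\in\bZ^3_{\geq0}\mid\alpha j+\beta l+\gamma n\leq c,\ 2n\leq c\xi\}.
\end{equation}
\end{lem}
\begin{proof}
Let $\theta(j,l,n)$ be the infimum of the numbers $c$ such that $cL$ dominates $(j,l,n)$. The function $\theta$ is finite, homogeneous and subadditive. Hence there is a linear form $\alpha j+\beta l+\gamma n\leq\theta$ with equality at the interior point $(1,1,1)$.

Evaluating at unit vectors bounds $\alpha$ and $\gamma$. Lemma \ref{dom}(1) gives $\theta(0,2,1)\leq\theta(1,1,1)+1$, so $\beta\leq\alpha+1$. Lemma \ref{dom}(2) gives $\theta(1,1,1)\geq m-1$. This proves \eqref{abc}. Since $2/\xi\leq k+2$, the three numbers are positive and $m\leq3k+4$.

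Filter $H^0(cK_X)$ by the order $j$ of vanishing along $F$. Filter each quotient, viewed on $F$, by the order $l$ of vanishing along $C$. A nonzero graded piece is a linear system on $C$; let $d\leq c\xi$ be the degree of its moving part. Taking moving parts on $X'$ and on $F$ shows that $cL$ dominates $(j,l,d/2)$.

The piece has dimension at most $d+1$. Summing and letting $c\to\infty$ gives the upper bound in \eqref{vol}. If $d\leq4$, its dimension is at most $\lfloor d/2\rfloor+1$, which gives \eqref{count}. The lower bound in \eqref{vol} follows from
\begin{equation}\label{low}
kK_X^3=L_F^2+K_X^2\cdot Z,\qquad (k+1)L_F^2\geq\xi+L_F\cdot\Delta.\qedhere
\end{equation}
\end{proof}

\begin{lem}\label{ext}
In Lemma \ref{convex}, suppose that $m-1=2k+1+2/\xi$. Then the following hold.
\begin{enumerate}
\item $K_X^3=\frac\xi{k(k+1)}$ and $L_F\cdot\Delta=0$. Moreover $L_F=\sigma^*L_0$ for a $\bQ$-divisor $L_0$ on $F_0$.
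\item Call a curve on $F_0$ \emph{null} if $L_0$ has degree $0$ on it. Let $j\neq k+1$, and let $W$ be an integral divisor with $W-jL_0$ supported on null curves. Then every section of $W$ extends to a section of $jK_X$.
\end{enumerate}
\end{lem}
\begin{proof}
Here $(\alpha,\beta,\gamma)=(k,k+1,2/\xi)$. So equality holds in \eqref{vol}, and \eqref{low} gives $K_X^2\cdot Z=L_F\cdot\Delta=0$. The exceptional curves of $F_1\to F_0$ lie in $\Delta$, so $L_F$ descends to $F_0$.

On the canonical model $\bar X$, the divisor $Z$ is contracted. So the image $\bar S$ of $S$ lies in $|kK_{\bar X}|$. The sheaves $\mathcal O(iK_{\bar X})$ are Cohen--Macaulay \cite[Corollary 5.25]{KM} and invertible in codimension $2$. Thus $\bar S$ is Cohen--Macaulay. By adjunction its conductor is the image of $B-A$, which is zero. Hence $\bar S$ is normal, and it is obtained from $F_0$ by contracting the null curves.

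The quotient $\mathcal O(jK_{\bar X})/\mathcal O(jK_{\bar X}-\bar S)$ has depth $2$, so it is the divisorial sheaf of the image of $jL_0$. Finally, $H^1(\bar X,iK_{\bar X})=0$ for $i\neq1$, by vanishing, duality and $q(X)=0$.
\end{proof}

When Lemma \ref{ext} applies we work on $F_0$, and we keep the names $H,A,\Delta,C$ for the images there. Then $\Delta$ and $\{A\}$ are supported on null curves, and
\begin{equation}\label{divs}
\dv(s|_F)=(k+1)A+\Delta.
\end{equation}

\begin{prop}\label{3k3}
Suppose that $\varphi_{3k+3}$ is not birational. Then $\xi<\frac2{k+1}$, and $A+\Delta$ has exactly one essential component $E$. This curve is disjoint from $C$, and $s|_F=u^k$ for some $u\in H^0(K_F)$.
\end{prop}
\begin{proof}
By \eqref{abc}, $\xi\leq\frac2{k+1}$. Put $N=H+\Delta$, which is nef and big.

{\bf Step 1.} We exclude $\xi=\frac2{k+1}$.

In this case Lemma \ref{ext} applies, and we work on $F_0$. We have $N\cdot C=2$ and $N\cdot\lfloor L_0\rfloor=N\cdot L_0=\frac2{k+1}$. So $\Delta$ is not integral. If $\{\Delta\}$ meets $C$, put $W=0$.

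Otherwise, note that each connected part $\Delta'$ of $\Delta$ meets $C$, since $H\cdot\Delta'=-\Delta'^2>0$. So there is a chain $\Gamma_1,\dots,\Gamma_n$ of distinct components of $\Delta$ with integral coefficients, such that $\Gamma_1$ meets $\{\Delta\}$ and $\Gamma_n$ meets $C$. Put $W=\sum\Gamma_i$. Then $(\up N+\Gamma_1+\dots+\Gamma_{i-1})\cdot\Gamma_i>0$ for every $i$.

We have $H^1(K_{F_0}+\up N)=0$, as vanishing on surfaces needs no normal crossing hypothesis. Adding the $\Gamma_i$ one at a time gives $H^1(K_{F_0}+\up N+W)=0$. In both cases $(\up N+W)\cdot C\geq3$. Hence $|K_{F_0}+C+\up N+W|$ embeds $C$. By Lemma \ref{ext}(2) its sections extend to $(3k+3)K_X$, a contradiction.

{\bf Step 2.} We determine the essential curves.

By \eqref{res} and vanishing on $F$, the restriction of $|(3k+3)K_{X'}|$ to $C$ contains $|K_C+o+\up\Delta|_C|$. This system is not birational, and $\Delta\cdot C>0$. So $\up\Delta|_C=o$. Thus every essential component of $\Delta$ is disjoint from $C$. Its image on $F_0$ is a component of a canonical curve and passes through $o$.

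Suppose that there are two such curves $E,E'$. By Lemma \ref{xi} they meet on $F_1$, and $\delta_E+\delta_{E'}<1$. By Lemma \ref{key}(2),
\[
0=(K_{F_1}+\Delta_1)\cdot E\geq1-3\delta_E+\delta_{E'}.
\]
Adding the symmetric inequality gives $\delta_E+\delta_{E'}\geq1$, a contradiction.

So $\Delta$ has one essential component $E$. Since $A\cdot H<1$, Lemma \ref{key}(1) shows that $A$ has no other. By \eqref{basic}, the essential part of $\dv(s|_F)$ is $kE$. Hence $s|_F=u^k$, where $u$ is a canonical form vanishing on $E$.
\end{proof}

\begin{prop}\label{root}
Suppose that $\varphi_m$ is not birational for some $m\geq3k+3$, and that $s|_F=u^k$ with $u\in H^0(K_F)$. Then $u$ extends to a section of $K_X$. In particular $p_g(X)>0$.
\end{prop}
\begin{proof}
On the generic fibre of $f$, the divisor $\frac1k\dv(s)$ is canonical. So there is a rational $3$-form $x$ extending $u$ with $x^k/s\in\bC(\bP^1)$. On $X$ we have
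\[
k\dv(x)=Z+\textstyle\sum c_tS_t,\qquad c_t\in\bZ,\quad\sum c_t=1.
\]
If only one $c_t$ is nonzero modulo $k$, then multiplying $x$ by a suitable function on $\bP^1$ makes it regular. Assume otherwise. We shall show that $\beta<k$, which contradicts \eqref{abc}.

The $c_t$ generate $\bZ/k$ and $k\geq3$. So we can choose $t_1\neq t_2$ such that $c_{t_1}$ and $c_{t_2}$ have orders $m_1\geq3$ and $m_2\geq2$ in $\bZ/k$. Then $\frac1{m_1}+\frac1{m_2}\leq\frac{k-1}k$. A component of $S_{t_i}$ not contained in $Z$ has multiplicity divisible by $m_i$. Therefore
\begin{equation}\label{red}
D:=(S_{t_1}+S_{t_2})_{\rm red}\leq\tfrac1{m_1}S_{t_1}+\tfrac1{m_2}S_{t_2}+\tfrac{k-1}kZ.
\end{equation}

Let $\Theta$ be a non-contracted component of $A$, with coefficient $b_\Theta$ in $B$. It lies on an exceptional divisor $\mathcal T$ such that $\pi(\mathcal T)$ is a curve and $\mathcal T$ dominates $\pi(\mathcal T)\times\bP^1$. Cut $X$ by a general hyperplane near a point of this curve. We get a birational morphism of smooth surfaces, with an exceptional curve $T\subset\mathcal T$ dominating $\bP^1$.

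By negative definiteness, a connected component of $f^{-1}(t_i)$ meeting $T$ contains the strict transform of a branch of $S_{t_i}$. The dual graph is a tree, so $T$ lies on the path joining these two branches. By the connectedness theorem \cite[Theorem 5.48]{KM}, $T$ has discrepancy at most $-1$ with respect to $D$. Together with \eqref{red}, this gives $a_\Theta+1\leq\frac{k-1}kb_\Theta$.

Let $\Phi\in|H|$ be the divisor defined by $u$. Then $\Phi\leq\frac1kB+A$. So every non-contracted component of $\Phi$ has a strictly smaller coefficient in $\Phi$ than in $B$. Since $\Phi$ is nef, the negativity lemma gives $(1-\epsilon)B\geq\Phi$ for small $\epsilon>0$. Thus $(1-\epsilon)kL$ dominates $(0,1,0)$, and $\beta<k$.
\end{proof}

\begin{prop}\label{3k4}
Suppose that $\varphi_{3k+4}$ is not birational. Then $K_X^3=\frac2{k(k+1)(k+2)}$ and $k\leq4$. If $k=3$, then $p_g(X)>0$.
\end{prop}
\begin{proof}
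By \eqref{abc} and Lemma \ref{xi}, $\xi=\frac2{k+2}$. So Lemma \ref{ext} gives the volume, and we work on $F_0$.

{\bf Step 1.} We describe the essential curves.

We have $A\cdot H=\Delta\cdot H=\frac k{k+2}$. By Lemma \ref{key}, $A$ and $\Delta$ have the same essential part $\sum a_iE_i$. It has at most two terms, and $a_i\geq\frac13$ and $H\cdot E_i=1$. Each $E_i$ is null with coefficient less than $1$, so it is a $(-3)$-curve. By \eqref{divs}, $s|_F$ vanishes along $E_i$ to order $n_i=(k+2)a_i$, and $\sum n_i=k$.

The other components of $\Delta$ are $(-2)$-curves. The coefficients are determined by $(H+\Delta)\cdot\Gamma=0$ for all null $\Gamma$, and they increase when the configuration is enlarged. One finds $a_i\geq\frac12$ in each of these situations: $E_i$ meets the rest of the configuration at least twice; $E_i$ is joined to a fork; $E_i$ is joined to the other $(-3)$-curve. So two curves $E_1,E_2$ lie in different connected parts of $\Delta$. Moreover, if $a_i<\frac12$, then $E_i$ is the end of a chain of some length $j$, and $a_i=\frac j{2j+1}$.

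The involution $\iota$ preserves discrepancies, and hence preserves $\sum a_iE_i$. The image of $E_i$ in $\bP(1,1,2)$ has degree $1$ or $2$. So $E_i+\iota E_i$ is the essential part of a bicanonical divisor. If $\iota E_i=E_i$, there are two possibilities.
\begin{itemize}
\item Type (a): $E_i$ passes through $o$. It is the essential part of $\dv(u)$ for some $u\in H^0(K_F)$.
\item Type (b): $E_i$ meets $C$ in a Weierstrass point other than $o$. Then $2E_i$ is the essential part of $\dv(y)$, where $y\in H^0(2K_F)$ defines a component of the branch curve.
\end{itemize}

{\bf Step 2.} We treat $k=3$, and reduce $k\geq5$ to three cases.

Suppose that there is a single curve or a conjugate pair. Then $(s|_F)^2=g^k$ for some $g\in H^0(2K_F)$. If $k$ is odd, or if the curve has type (a), then $s|_F$ is a $k$-th power, and $p_g(X)>0$ by Proposition \ref{root}. For $k=3$ we have $n_i\geq2$, so there is a single curve and $p_g(X)>0$.

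From now on let $k\geq5$. By Theorem \ref{known}(3), $p_g(X)=0$. We also have $P_j\leq1$ for $j<k$. This follows from Theorem \ref{known}(2), and from Proposition \ref{not12} and Lemma \ref{convex} applied with $j$ in place of $k$.

For a single curve or a conjugate pair, $k$ is therefore even. Since $\dv(g)\geq2A$, Lemma \ref{ext}(2) gives $P_2>0$. Then $P_7\geq P_5$, and \eqref{R5} gives $P_4+P_6\geq3$. So $k=6$.

For two invariant curves, Theorem \ref{known}(4) gives $k\leq8$. The curves are disjoint, so at least one has type (b).

Finally, two curves cannot occur for $k=5$, since $n_i\geq3$. Nor can they occur for $k=6$, since $a_i=\frac38$ is not of the form $\frac j{2j+1}$. Three cases remain:
\begin{itemize}
\item $k=6$, with one curve, of type (b);
\item $k=7$, with two invariant curves and $(a_1,a_2)=(\frac13,\frac49)$;
\item $k=8$, with two invariant curves and $a_1=a_2=\frac25$.
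\end{itemize}

{\bf Step 3.} We exclude $k=7$.

Since $(3E_1+4E_2)|_C\sim7o$, the curve $E_1$ has type (a) and $E_2$ has type (b). Put $o'=E_2\cap C$. For $j=5,6$, a nonzero section of $jK_X$ restricts to a form with divisor at least $jA$, hence at least $2E_1+3E_2$.

As $2o+3o'\not\sim5o$, we get $P_5=0$. For $j=6$ the residual point on $C$ must be $o'$, so the form is $(uy)^2$ up to a scalar. Then $\dv(uy)\geq3A$, and $P_3>0$ by Lemma \ref{ext}(2). Thus $P_6\leq P_3$. Now \eqref{R5} gives $P_4\geq P_7\geq2$, a contradiction.

{\bf Step 4.} We exclude $k=6$ and $k=8$.

Let $E$ have type (b), with associated form $y$. Let $j_q$ be the intersection number at a point $q$ of $\{y=0\}$ with the rest of the branch curve, so that $\sum j_q=8$. Over each such point, $E$ meets exactly one $(-2)$-curve $\Gamma_q$, transversally, and $\operatorname{ord}_{\Gamma_q}y=j_q$.

We read the following from the list of simple singularities. If $j_q\leq3$, then $y$ has order at most $6$ on every curve over $q$. If $j=j_q\geq4$, there are two possibilities.
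\begin{itemize}
\item $A_{2j-1}$: $w^2=y(y+z^j)$. The orders of $y$ are $1,2,\dots,j,\dots,2,1$.
\item $D_{2j}$: $w^2=yz(y+z^{j-1})$. The orders of $y$ are $1,2,\dots,2j-2$ along the long arm up to the fork, and $j-1$ and $j$ on the short arms.
\end{itemize}
In both, a local coordinate transverse to $y$ has order at most $2$ on every curve over $q$.

Let $k=6$. Then $s|_F=y^3$ and $\delta_E=\frac34$. By \eqref{divs}, the order of $y$ on each non-null $(-2)$-curve is divisible by $7$. Write $\delta_{\Gamma_q}=\frac34c_q$. The equation $(H+\Delta)\cdot E=0$ gives $\sum c_q=\frac53$.

If $\Gamma_q$ is not null, then $c_q=0$. Otherwise $c_q$ is the diagonal entry at $\Gamma_q$ of the inverse Cartan matrix of the connected set of null $(-2)$-curves containing $\Gamma_q$. When all curves over $q$ are null, $c_q=j_q/2$. This can fail only if $j_q\geq5$, hence for at most one point. At that point, the list shows that the set is empty, or of type $A_1$, $A_3$, $A_{15}$ or $D_n$, or of type $A_8$ with $\Gamma_q$ at an end. So $\sum c_q$ lies in $\frac1{16}\bZ$ or in $\frac89+\frac12\bZ$. Neither set contains $\frac53$.

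Let $k=8$, and let $E_1$ have type (b). Write $s|_F=(yg)^2$, where $g\in H^0(2K_F)$ has essential part $2E_2$. Each $E_i$ meets exactly one other null curve $\Gamma_i$. By \eqref{divs}, the order of $yg$ on each non-null $(-2)$-curve is divisible by $9$. From $\dv(yg)\cdot E_i=4$ we get
\[
\textstyle\sum_\Gamma(\operatorname{ord}_\Gamma yg)(\Gamma\cdot E_i)=10,
\]
where $\Gamma$ runs over the $(-2)$-curves. So either $\Gamma_i$ is the only $(-2)$-curve meeting $E_i$, or there is exactly one more and $\operatorname{ord}_{\Gamma_i}yg=1$.

For $i=1$, it follows that $\{y=0\}$ meets $\{g=0\}$ at a single point $q$, and that $j_q\geq7$. If $E_2$ has type (b), then $\{g=0\}$ is a branch with contact order $2$ with $\{y=0\}$ at $q$. The list does not allow this. If $E_2$ has type (a), then $g=u^2$, so $\Gamma_2$ is the only $(-2)$-curve meeting $E_2$. Then $y$ and $u$ have orders $2$ and $4$ on $\Gamma_2$. So $\Gamma_2$ lies over $q$, and the order of $u$ contradicts the list.
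\end{proof}

\subsection{Characterization}
In this subsection $k=3$, $F$ is a $(1,2)$-surface, and $\varphi_{12}$ is not birational. By Propositions \ref{3k3} and \ref{root} and Theorem \ref{known}(2), we have $p_g=P_2=1$. The essential curve $E$ satisfies
\[
a_E=1-\xi,\qquad\delta_E=4\xi-1,\qquad\tfrac25\leq\xi<\tfrac12.
\]
By \cite{Kol}, $R^1f_*\omega_{X'}=0$ and $f_*\omega_{X'}=\mathcal O\oplus\mathcal O(-i)$ with $i\in\{1,2\}$. Hence $\chi=h^2(\mathcal O_X)\leq1$.

\begin{lem}\label{noform}
We have $\chi=0$.
\end{lem}
\begin{proof}
Assume that $\chi=1$, and let $\eta\neq0$ be a holomorphic $2$-form on $X'$.

{\bf Step 1.} We show that $\xi>\frac5{11}$.

Let $R$ be the reduced sum of the prime divisors on $X$ fixed pointwise by $\iota$. The five Weierstrass points of $C$ other than $o$ do not lie on $A$. So they lie on the strict transform of $R$, and $H\cdot\pi^*R|_F\geq5$. Let $\lambda$ be the least real number such that $\lambda K_X-R$ is pseudo-effective.

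Take an $\iota$-equivariant minimal model, which is isomorphic to $X$ in codimension one. Its quotient $Y$ is klt and $\bQ$-factorial. The divisor $\lambda K_X-R$ is the pull-back of $K_Y+(\lambda-1)H_Y$, where $H_Y$ is nef and big. By \cite[Theorem D]{BCHM}, it is $\mathbb R$-linearly equivalent to an effective divisor. On a fixed support this is a rational polyhedral condition, so $\lambda$ is rational. Thus $\lambda K_X-R\sim_\bQ G$ for an $\iota$-invariant $G\geq0$, and
\begin{equation}\label{lam}
\lambda\xi\geq5+H\cdot\pi^*G|_F.
\end{equation}

Since $Y$ is rationally connected, $\iota^*\eta=-\eta$. So $\eta$ restricts to zero on $R$. Put $D=2K_X+2G_{\rm red}$. Lemma \ref{polar}, applied to a multiple of $R+G$, gives $h^0(D)\geq2$.

Let $M$ be the moving part of $|D|$ on a high model. Either $M|_F\equiv0$, or $M|_F\not\equiv0$ and $M\cdot C=0$, or $M\cdot C\geq2$. Accordingly, $\pi^*D$ dominates $(1,0,0)$, $(0,1,0)$ or $(0,0,1)$. In the first case $\pi^*D+L$ dominates $(0,1,0)$, by Lemma \ref{dom}(1). As $2/\xi>4$, in all three cases
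\[
(5+2/\xi)L+4\pi^*G_{\rm red}\quad\text{dominates}\quad(1,1,1).
\]

Put $m_0=\lfloor2/\xi\rfloor+7$. By Lemma \ref{dom}(2), $|m_0K_X+4G_{\rm red}|$ is birational on $C$. So both eigenvalues of $\iota$ occur on its sections. Along each component of $R$, the involution acts on a local $3$-form by $-1$. Hence a section with eigenvalue $(-1)^{m_0+1}$ vanishes on $R$. It follows that $(m_0K_X-R)+c(\lambda K_X-R)\gQ0$ for large $c$. By the minimality of $\lambda$, we get $\lambda\leq m_0$.

If $\xi=\frac25$, then $m_0=12$, against \eqref{lam}. So $m_0=11$ and $\xi\geq\frac5{11}$. If equality holds, then \eqref{lam} gives $H\cdot\pi^*D|_F=2\xi<1$. This forces $M|_F\equiv0$, so $D\gQ S$. Lemma \ref{key}(3) then gives $2\xi\geq2(1-\xi)$, which is false.

{\bf Step 2.} We show that the basket contains a pair $(b,r)$ with $b/r\in\{\xi,\xi/2\}$. (Compare \cite[Lemma 2.6]{Yu}.)

Let $\mathcal E\supset E$ be the exceptional divisor, and use the notation of \S\ref{term}. The denominator of $\xi$ is at least $13$, so the centre of $\mathcal E$ is a $cA/r$ point. We may assume $v(x_1)\leq v(x_2)$. Then $v(x_2)\geq\frac12$ and $v(x_3)\geq1-\xi>\frac12$. Write $v(x_1)=l/r$.

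The canonical section extending $u$ has value $1-a_E=\xi$. So it contains a monomial $x_1^b$ with $bl/r=\xi$ and with $x_1^bx_3$ invariant. Hence $(b,r)$ belongs to the basket.

Take a canonical form of $F$ not vanishing on $E$. As in Lemma \ref{key}, it extends locally to a section of $K_X+S$, and so gives a section of $4K_X$ of value $\delta_E=4\xi-1<1$. This section contains a monomial $x_1^i$, $x_1^ix_2$ or $x_1^ix_3$. The monomial has the same weight as $x_1^{4b}$, and its value is smaller by $1$.

In the second case $v(x_1x_2)=1$, and in the third $v(x_1^bx_3)=1$. So in every case two powers of $x_1$ of the same weight have values differing by $1$ or $2$. This difference is a multiple of $v(x_1^r)=l$. Hence $l\leq2$.

{\bf Step 3.} We reach a contradiction.

By Step 1 and \eqref{abc}, $\alpha>2.8$, $\beta>3.6$ and $\gamma\geq4$. So \eqref{count} gives $P_3=2$, $P_4\leq3$, $P_5\leq4$ and $P_6\leq5$. By \eqref{vol} and \eqref{R4},
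\[
\frac5{132}<\frac\xi{12}\leq K_X^3\leq\frac{P_5}{60}-d(b,r).
\]

Suppose that $b/r=\xi$. Then $d(b,r)=\frac12(\xi-\frac25)(r-2b)$. Either $r-2b\geq2$ or $\xi\geq\frac6{13}$, so $d(b,r)\geq\frac2{65}$. This gives $K_X^3\leq\frac7{195}<\frac5{132}$.

Suppose that $b/r=\xi/2\in(\frac5{22},\frac14)$. Then $b\geq3$, so \eqref{R3} gives $P_5\leq3$. Also $d(b,r)\geq\frac{r-4b}{60}\geq\frac1{60}$. This gives $K_X^3\leq\frac1{30}<\frac5{132}$. Both cases are impossible.
\end{proof}

\begin{prop}\label{ring}
The canonical ring of $X$ is as in Theorem \ref{main}(2).
\end{prop}
\begin{proof}
By \eqref{abc} and $\gamma\leq5$, we have $\alpha\geq\frac52$, $\beta\geq3$ and $\gamma\geq4$. On this region the product $\alpha\beta\gamma$ is least at $(\frac52,\frac72,5)$. So $K_X^3\leq\frac8{175}<\frac1{20}$, and \eqref{count} gives $P_4\leq3$.

By \eqref{R2}, $P_3=2$ and the basket contains $(1,2)$ at most once. By \eqref{R1}, $\sum b=3$ and $K_X^3=\sum b^2/r-1>0$. The possible baskets are
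\[
\{(3,7)\},\ \{(3,8)\},\ \{(2,7),(1,2)\},\ \{(2,5),(1,r)\}_{r\leq4},\ \{(1,2),(1,3),(1,r)\}_{3\leq r\leq5}.
\]
Only $\{(1,2),(1,3),(1,5)\}$ has $K_X^3<\frac1{20}$. So $K_X^3=\frac1{30}$, and $X$ has the same plurigenera as a general $X_{28}$. One could now quote \cite[Theorem 1.2]{BDY2}. We give a direct argument by Hilbert series, in the manner of \cite{CHJ}.

We have $P_4=3$ and $P_5=4$. The divisor $5L$ does not dominate $(2,0,0)$, because $5K_X^3<\frac15\leq2L_F^2$. Consider the filtration in the proof of Lemma \ref{convex}. It shows that $|4K_X|$ moves on $F$ but not on $C$, and that $|5K_X|$ cuts out the hyperelliptic pencil on $C$.

So there are algebraically independent sections $x_i\in H^0(iK_X)$, for $i=1,3,4,5$, with all $x_i/x_1^i$ invariant under $\iota$. Since $\varphi_{14}$ is birational by Lemma \ref{convex}, there is also $x_{14}\neq0$ with $x_{14}/x_1^{14}$ anti-invariant. Put $T=\bC[x_1,x_3,x_4,x_5]$. The subspace $T\oplus x_{14}T$ has the Hilbert series of $X_{28}$, so it is the whole canonical ring. By invariance, $x_{14}^2\in T$.
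\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main2}}
Let $X$ be a minimal model of $V$, and suppose that $\varphi_m$ is not birational for some $m\geq3k+3$. By Theorem \ref{known}(1), $q(X)=0$. By Proposition \ref{not12}, $F$ is a $(1,2)$-surface. By Lemma \ref{convex}, $m\in\{3k+3,3k+4\}$.

Let $k\geq4$. Then $p_g(X)=0$ by Theorem \ref{known}(3). So Propositions \ref{3k3} and \ref{root} exclude $m=3k+3$. Proposition \ref{3k4} then gives $k=4$, $m=16$ and $K_X^3=\frac1{60}$. This proves Theorem \ref{main2}.

Let $k=3$. If $m=13$, then $p_g(X)>0$ by Proposition \ref{3k4}, so $\varphi_{12}$ is not birational either. Thus Proposition \ref{ring} applies in both cases. Conversely, for the ring in Theorem \ref{main}(2), the sections of degree $12$, and those of degree $13$, generate exactly the function field of $\bP(1,3,4,5)$. So both maps have degree $2$. \qed

\end{document}
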